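# On the Optimal Compression of Data Encrypted with Chained Block Ciphers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how well data encrypted in CBC or CFB mode can be compressed without the key. It is shown that the entropy rate of every stationary ergodic source can be approached in linear time, for any block cipher and any fixed block length. The remaining cost of encrypting first is then identified. For $N$ bits from a biased memoryless source, and decoders that make polynomially many black-box calls to the cipher, the optimal redundancy is $\Theta(N^{2/3}\log^{1/3}N)$ bits. Without encryption, or with unlimited calls, $O(\sqrt N)$ bits suffice. The lower bound holds for arbitrary compressors and adaptive decoders, and it extends to exponentially many calls. Finally, lossy compression in these modes is shown to be asymptotically no better than discarding part of the file.

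## I. Introduction

Suppose that a network or storage provider receives encrypted files and wants to shorten them. The provider has no key, but the eventual reader does. We ask how much compression is lost because the files were encrypted first.

For the one-time pad, Johnson et al. [1] showed that no rate is lost. The pad is side information at the decoder, so Slepian-Wolf coding [2] applies. Klinc, Hazay, Jagmohan, Krawczyk and Rabin [3] extended the idea to block ciphers in cipher block chaining (CBC) and cipher feedback (CFB) mode. In these modes the side information for a block becomes available only after a neighboring block has been recovered exactly. Their schemes therefore code each block separately, and the short code length is expensive. With 128-bit blocks, they compress a source of entropy 0.174 to rate 0.5, with failure probability $10^{-3}$ per block. They suggest ciphers with longer blocks as a remedy. Their negative result concerns a single unchained block, and we know of no earlier lower bound specific to chained modes.

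In this paper we show that longer blocks are unnecessary for reaching the entropy rate. We cut the ciphertext into many chains and code across them. Such interleaving with decision feedback is known for finite-state channels [4]. Narayanan and Bhattad [5] used it with pilot symbols for Slepian-Wolf coding, and Guruswami, Nakkiran and Sudan [6] used it for hidden Markov sources. It applies here because, to the holder of the key, the ciphertext is a source of bounded memory. Our version also works for individual files, with a source model that only the decoder knows.

Our main result is that chaining nevertheless has an unavoidable cost, whose order we determine. With $k$ chains of $m$-bit blocks, starting the chains costs about $km$ bits. Absorbing the fluctuations of the source costs about $N\sqrt{\log N/(km)}$ bits. The sum has order at least $N^{2/3}\log^{1/3}N$. A similar balance has been suggested heuristically for spatially coupled codes (see the discussion in [7]). We prove that it binds *every* scheme that makes polynomially many black-box calls to the cipher. The compressor may be nonlinear, and the decoder may keep lists, backtrack, choose its decoding order adaptively and compute without limit.

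Section II gives the model, and Section III shows how to reach the entropy rate. Section IV states the optimal redundancy and the rate-distortion function. Section V discusses security and performance, and Section VI concludes. The longer proofs are in the appendices.

## II. Preliminaries

The plaintext $X$ consists of $n$ blocks $X_1,\dots,X_n$ of $m$ bits, and $N=nm$. The block cipher $B_K$ is a permutation of $\{0,1\}^m$. The ciphertext is $Y=(Y_0,\dots,Y_n)$, where $Y_0$ is a uniform initialization vector (IV). In CFB mode,

$$Y_i=F(Y_{i-1})\oplus X_i,\qquad 1\le i\le n, \tag{1}$$

with $F=B_K$. In CBC mode, $Y_{i-1}=B_K^{-1}(Y_i)\oplus X_i$. For a fixed key and plaintext, the CBC map $Y_0\mapsto Y_n$ is a bijection, so $Y_n$ is uniform and independent of both. Thus a CBC file read backwards has exactly the form (1), with $F=B_K^{-1}$. We work with (1) throughout, and all results hold for both modes.

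The following is a quantitative form of the generic schemes of [3].

**Definition 1 (Generic Post-Encryption Compression).** An *$(s,T)$-scheme* consists of a compressor $C$ that maps $Y$ to $s$ bits, and a decoder $D$ that receives $C(Y)$, makes at most $T$ queries to $F$ and $F^{-1}$, and outputs an estimate of $X$. The two may share random coins. The compressor has no access to $F$. Unless stated otherwise, performance is measured with $F$ a uniformly random permutation.

Logarithms are binary, and $h$ is the binary entropy function. We write $P_p$ for the law of independent Bernoulli($p$) bits, where $0<p<1/2$. Put $H=h(p)$, $\lambda=\log\frac{1-p}{p}$ and $\iota(x)=-\log P_p(x)$. By Hoeffding's inequality, a string $x\sim P_p$ of length $L$ satisfies

$$\Pr\big[\,|\iota(x)-LH|>\lambda\sqrt{L\ln N}\,\big]\le 2N^{-2}. \tag{2}$$

A *predictor with context $w$* assigns to each plaintext bit $x_t$ a distribution $Q_t$ that depends on the preceding $w$ bits, in the reading order of (1). The *code length* of $x$ is $-\sum_t\log Q_t(x_t)$. This is essentially what an arithmetic coder would spend on the unencrypted file.

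## III. Compressing to the Entropy Rate

The scheme combines interleaving with code concatenation [8] and random grouping, as used for instance in [9]. For the outer code we use expander codes [10]. For every $\varepsilon>0$ there is a $\gamma>0$ such that, for all large $k$, some sparse parity-check matrix with $k$ columns and at most $\varepsilon k$ rows allows any $\gamma k$ errors to be found from their syndrome in time $O(k)$.

**Theorem 2.** *For every $\varepsilon>0$ there is a $c>0$ with the following property. Let $R\in[0,1]$ and $m+w+\log N\le cN$. There is a scheme with output length at most $(R+\varepsilon)N$ such that, for every $F$, every IV, every predictor $Q$ with context $w$, and every plaintext of code length at most $RN$, the error probability is at most*

$$N\exp\big(-cN/(m+w+\log N)\big).$$

*Only the decoder uses $Q$. Both algorithms take $O_\varepsilon(N)$ word operations, and the decoder makes at most $N$ calls to $Q$ and $n$ calls to $F$.*

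**Proof:** It suffices to obtain length $(R+9\varepsilon)N$ for $\varepsilon\le1/2$. Number the ciphertext bits $y_{1-m},\dots,y_N$, with the IV first. Then $y_t=x_t\oplus z_t$, where $z_t$ is a bit of the value of $F$ at the preceding block. The $v=w+2m$ ciphertext bits before $y_t$ therefore determine $z_t$ and the context of $x_t$. From them the decoder can compute the distribution

$$q_t(a)=(1-\varepsilon)Q_t(a\oplus z_t)+\varepsilon/2 .$$

Call $-\log q_t(a)$ the *cost* of the value $a$. Costs lie in $[0,\log(2/\varepsilon)]$, and the correct bits have total cost at most $(R+2\varepsilon)N$.

Let $\kappa$ be a large constant depending on $\varepsilon$, and put

$$r=\lceil(R+5\varepsilon)\kappa\rceil,\qquad \ell=\lceil(2v+2\log N+r+2)/\varepsilon\rceil,\qquad k=\lfloor N/\ell\rfloor .$$

Taking $c$ small makes $k$ exceed any required constant.

*Compression.* Cut $y_1,\dots,y_{k\ell}$ into $k$ strips of length $\ell$, and send the remaining bits unchanged. Each strip independently draws a uniform starting position within itself, one of $\lceil k/\kappa\rceil$ groups, and a label in $\{0,1\}^r$. Send these choices, the $v$ bits before the starting position, and the $v$ bits before the strip. This takes at most $\varepsilon\ell$ bits per strip.

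Read each strip cyclically from its starting position. The $j$-th *layer* consists of the $j$-th bit read from every strip. For each layer, send its outer syndrome. Also send, for each group, a hash equal to the XOR of the labels of those strips whose bit is 1. A layer takes at most $(k/\kappa+1)r+\varepsilon k\le(R+7\varepsilon)k$ bits, so the total is at most $(R+9\varepsilon)N$.

*Decoding.* Process the layers in order. The $v$ bits before each bit of the current layer are known, and hence so are its costs. In each group of size at most $2\kappa$, find by exhaustive search a cheapest pattern with the given hash. Then correct the layer with the outer code. Values of $F$ are cached, so correct decoding needs at most $n$ calls. The decoder aborts if it would need more.

*Error probability.* Fix a layer, and compute its costs from the correct ciphertext. A group *fails* if it has more than $2\kappa$ strips, or if some incorrect pattern has the right hash and costs no more than the correct one.

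Consider the group of a given strip. Its size has mean at most $\kappa+1$. The cost of its correct pattern has mean at most $(R+3\varepsilon)\kappa+\log(2/\varepsilon)$. Both are sums of independent bounded terms and have variance $O_\varepsilon(\kappa)$. Except with probability $O_\varepsilon(1/\kappa)$, the size is at most $2\kappa$ and the cost is at most $(R+4\varepsilon)\kappa$. At most $2^{(R+4\varepsilon)\kappa}$ patterns are this cheap, and each incorrect one matches the hash with probability $2^{-r}$. For large $\kappa$, the group therefore fails with probability at most $\gamma/2$.

Changing the choices of one strip changes the number of strips in failing groups by at most $4\kappa+2$. By McDiarmid's inequality, this number exceeds $\gamma k$ with probability $e^{-\Omega_\varepsilon(k)}$. Otherwise the outer code recovers the layer. A union bound over the layers completes the proof. $\square$

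**Corollary 3.** *Fix a block cipher, a stationary ergodic binary source with entropy rate $\bar H$, and $\varepsilon>0$. Its CBC and CFB encryptions can be compressed without the key to rate $\bar H+\varepsilon$, with linear-time algorithms and error probability tending to zero as $N\to\infty$.*

**Proof:** Time reversal preserves stationarity, ergodicity and the entropy rate. Let $Q$ be the conditional law of a bit given the preceding $w$ bits in reading order, with $w$ so large that the conditional entropy is below $\bar H+\varepsilon/2$. Apply the ergodic theorem to the code length, and then Theorem 2. $\square$

## IV. The Cost of Encrypting First

From now on $X\sim P_p$.

### A. Lossless Compression

Fix $\delta\in(0,1)$. The *redundancy* $\Delta(m,n,T)$ is the least value of $s-NH$ over all $(s,T)$-schemes with error probability at most $\delta$. Define

$$G(b)=\Big(\frac{N^2\ln N}{b}\Big)^{1/3}.$$

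We first describe a scheme, assuming $n\ge m^2$. Split the file into $k$ chains of at most $\lceil n/k\rceil$ consecutive blocks. Send the ciphertext block that precedes each chain. Let the $j$-th layer consist of the $j$-th block of every chain. For a layer of $L\le km$ bits, send a random linear hash of length $\lceil LH+\lambda\sqrt{L\ln N}+2\log N\rceil$.

Having recovered one layer, the decoder applies $F$ to it. By (1) and linearity, it obtains the hash of the next *plaintext* layer. It selects the string with that hash that satisfies $\iota\le LH+\lambda\sqrt{L\ln N}$. By (2) and a union bound, this fails with probability at most $3N^{-2}$. With $k=\lceil G(1)/m\rceil$, the scheme uses $n$ queries and

$$NH+km+O\Big(\frac nk\sqrt{km\ln N}\Big)=NH+O(G(1)) \tag{3}$$

bits. Our main theorem says that this order is optimal.

**Theorem 4.** *There are constants $c_0,c_1,c_2>0$, depending only on $p$, such that for all sufficiently large $m$ and all $n,T$ with $m^2\le n\le T\le2^{c_0m}$,*

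$$c_1\,G\Big(1+\frac{\log^2T}{m}\Big)\;\le\;\Delta(m,n,T)\;\le\;c_2\,G\Big(1+\frac{\log^2T}{m\ln N}\Big).$$

*In particular, if $\log T=O(\sqrt m)$, which includes every $T$ polynomial in $m$, then*

$$\Delta(m,n,T)=\Theta\big(N^{2/3}\log^{1/3}N\big).$$

The upper bound is completed in Appendix A, and the lower bound is proved in Appendix C. We add four remarks.

(a) The loss is caused by chaining together with the limit on queries. With unlimited queries, the IV and a hash of $NH+O(\sqrt N)$ bits suffice, since the decoder can encrypt every likely plaintext. In output feedback (OFB) mode, the same length is attained with $n$ queries, since the IV determines the whole key stream.

(b) Exponential effort helps little. Even for $T=2^{c_0m}$, the redundancy is $\Omega((N^2\log N/m)^{1/3})$. Over the whole range of $T$, the two bounds differ by a factor $O(\log^{1/3}N)$.

(c) The exponent $2/3$ can be approached with fast algorithms. For every $\alpha>0$, Guruswami, Riazanov and Ye [11] give polar codes for the binary symmetric channel whose lengths $L$ are the large powers of a constant. These codes have at most $LH+L^{1/2+\alpha}$ parity checks, error probability $O(\log L/L)$, and complexity $O(L\log L)$. Take $L=\Theta(N^{2/3})$ and $k=\lfloor L/m\rfloor$, and replace each hash above by a syndrome. Layers are padded with zeros, for which the decoder simulates the channel noise. The resulting scheme runs in time $O(N\log N)$ and has redundancy $O(N^{2/3+\alpha})$.

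(d) The lower bound applies to efficient black-box use of an actual cipher. An efficient scheme that worked noticeably better with $B_K$ than with a random permutation would distinguish the two. As in [3], decoders that exploit the internal structure of the cipher are not covered.

### B. Lossy Compression

Suppose now that an expected fraction $d\le p$ of the bits may be wrong. For the one-time pad, this is the binary Wyner-Ziv problem [12]. Its rate-distortion curve lies strictly below the line from $(0,H)$ to $(p,0)$, except at the endpoints. With chaining, only the line is attainable.

**Theorem 5.** *Let $m\to\infty$ with $m^2\le n\le T=2^{o(m)}$. The least asymptotic rate $s/N$ of $(s,T)$-schemes with expected Hamming distortion at most $d+o(1)$ per bit is $H(1-d/p)$.*

The proof is in Appendix B.

## V. Security and Performance

Our compressors use only the ciphertext and public parameters. By the reduction in [3, Sec. IV], the efficient ones preserve security against chosen-plaintext attacks. That statement does not cover a system that reports decoding failures to the adversary or chooses $R$ from the plaintext.

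The table summarizes the lengths for the source $P_p$.

| Setting | Compressed length |
|---|---|
| No encryption, OFB, or unlimited queries | $NH+O(\sqrt N)$ |
| CBC or CFB, any fixed $m$, linear time | $(H+\varepsilon)N$ |
| CBC or CFB, time $O(N\log N)$ | $NH+O(N^{2/3+\alpha})$ |
| CBC or CFB, optimum for polynomially many queries | $NH+\Theta(N^{2/3}\log^{1/3}N)$ |

The constructions in Theorem 2, (3) and remark (c) hold for every permutation with $m=128$. For the example in the introduction, the rate thus falls from 0.5 towards 0.174 as the file grows. The lower bound is asymptotic in $m$, and we have not optimized its constants.

## VI. Conclusion

For lossless compression, CBC and CFB encryption cost nothing in rate, whatever the block length. For polynomially bounded generic decoders, they raise the redundancy from $O(\sqrt N)$ to order $N^{2/3}\log^{1/3}N$, and they reduce lossy compression to time sharing. We have not determined the leading constant in Theorem 4, nor closed the logarithmic gap when $\log T\gg\sqrt m$.

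## Appendix A: The Upper Bound for Large $T$

A decoder with many queries can follow a list of candidates along each chain, as in sequential decoding. Let $B=\lfloor c\log^2T/(m\ln N)\rfloor$ for a small constant $c$. If $B=0$, then (3) gives the claimed bound. Otherwise $1\le B\le m$ and $\ln N\le cc_0\log T$. Put

$$\tau=\lambda\sqrt{Bm\ln N}+\log N .$$

For small $c$ and $c_0$, we have $\tau\le\frac14\log T\le mH$ and $n\le T^{1/4}$.

Use $k=\lceil G(B)/m\rceil$ chains, started as before. Advance each by $B$ blocks per round, or fewer at its end. Set $e_0=0$ and $e_a=\lfloor amH-\tau\rfloor$ for $a\ge1$. For each chain and each $a$, send an independent random hash, of $e_a-e_{a-1}$ bits, of its first $a$ ciphertext blocks in the round.

A plaintext candidate of $a$ blocks *survives* if its encryption matches these hashes and, for all $a'\le a$, its prefix of $a'$ blocks satisfies $|\iota-a'mH|\le\tau-\log N$. By (2), all correct prefixes survive with probability $1-o(1)$. Fix a plaintext for which they do.

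A candidate whose longest correct prefix has $a'$ blocks matches the hashes with probability $2^{e_{a'}-e_a}$. For $a'\ge1$, that prefix has $P_p$-mass at most $2^{-e_{a'}}/N$. Summing over $a'$, the survivors of length $a$ have expected total mass at most

$$2^{-e_a}(1+B/N). \tag{4}$$

Each survivor has mass at least $2^{-amH-\tau}$, so their expected number is at most $2^{2\tau+2}$. One query determines the encryptions of all one-block extensions of a survivor. The expected number of queries is therefore at most $n2^{2\tau+2}=o(T)$, and the budget is exceeded with probability $o(1)$.

Suppose that the round has $L$ bits. Put $S=LH+\lambda\sqrt{L\ln N}$, and let $e$ be the number of hash bits sent so far in the round. By (4) and independence, the $k$-tuples of full-length survivors have expected mass at most $2^{-e}(1+B/N)^k\le3\cdot2^{-e}$. In expectation, at most $3\cdot2^{S-e}$ of them have $\iota\le S$. A further hash of the entire round, of length $\lceil S-e+2\log N\rceil$, identifies the correct tuple except with probability $O(N^{-2})$.

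The round costs at most $S+2\log N+1$ bits in all. There are $O(n/(kB))$ rounds, so the redundancy is

$$km+O\Big(\frac{n}{kB}\sqrt{kBm\ln N}\Big)=O(G(B)). \qquad\square$$

## Appendix B: Random Functions and Proof of Theorem 5

Below, $m\to\infty$ and $n\le T\le2^{c_0m}$ with $c_0$ sufficiently small. We may assume that $D$ never asks a query whose answer it has already seen in either direction.

In the *function model*, $F$ in (1) is a uniformly random function, and $D$ answers its own inverse queries with fresh uniform strings. We call $Y_0,\dots,Y_{n-1}$ the *true points*. They are distinct with probability $1-o(1)$. Conditioned on this event, $Y$ is uniform among such sequences and independent of $X$, and $F$ is uniform at all other points. Consequently, $X_i$ is independent of the decoder's view until $Y_{i-1}$ is queried.

**Lemma 6.** *Passing to the function model changes the joint law of $X$ and the output of $D$ by $o(1)$ in total variation.*

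**Proof:** Consider a reference experiment in which $Y$ is uniform and independent of $X$. A forward query at $Y_{i-1}$ returns $Y_i\oplus X_i$, and every other query returns a fresh uniform string. By lazy sampling, both models can be coupled with this experiment until one of two events occurs.

The first is that a freshly sampled input or output coincides with an earlier one. This has probability $O(T^22^{-m})$. The second is that an inverse query equals $Y_i\oplus X_i$ before $Y_{i-1}$ has been queried. At that time $X_i$ is independent of the view, so this has probability at most $nT(1-p)^m$. $\square$

**Proof of Theorem 5:** For achievability, compress a fraction $1-d/p$ of the blocks losslessly and output zeros elsewhere.

For the converse, work in the function model, and let $Z$ be the number of true points queried. If $Y_{i-1}$ is not queried, the estimate of $X_i$ has at least $pm$ expected errors. Hence

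$$d+o(1)\ge p\,(1-\mathbb E Z/n).$$

Fix a small $\varepsilon>0$. With probability $1-o(1)$, every block satisfies $\iota(X_i)\ge m(H-\varepsilon)$. Fix $F$, the coins, and an arbitrary $s$-bit message. These determine a set of at most $T$ queries. Given the earlier blocks, the probability that $Y_i$ lies in this set and $\iota(X_i)\ge m(H-\varepsilon)$ is at most $T2^{-m(H-\varepsilon)}$. The same bound holds for the event that $Y_0$ lies in the set. A union bound over messages and sets of indices gives

$$\Pr[Z\ge j]\le2^s\big(nT2^{-m(H-\varepsilon)}\big)^j+o(1).$$

Since $nT=2^{o(m)}$, we get $Z\le s/(m(H-2\varepsilon))+1$ with probability $1-o(1)$. Thus $s/N\ge(H-2\varepsilon)(1-d/p)-o(1)$. $\square$

## Appendix C: Proof of the Lower Bound in Theorem 4

We work in the function model and fix the coins of $C$ and $D$, keeping the success probability at least $1-\delta-o(1)$.

The plan is to build a test that accepts the actual compressed file but accepts any fixed message with very small probability. Most messages are then useless for a given $F$, which forces redundancy. This is the hypothesis-testing approach to converses [13]. The test perturbs the noise over a short window of decoding, an idea related to the delay bounds of Pinsker [14] and Sahai [15]. Here, however, there is no prescribed window or decoding order, and the test does not know which queries are correct.

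The test looks for two kinds of coincidence. If the decoder starts many chains, many answers of $F$ fall near points that were queried earlier. If it starts few, it must keep extending those chains. It continues to do so when we secretly add a little noise to some answers, and its later queries then carry information about that noise.

### A. The Test

Let $A$ be a constant depending on $p$, and set

$$b=\Big\lceil\frac{A^2\log^2T}{m}\Big\rceil,\quad G=G(b),\quad M=\Big\lceil\frac Gm\Big\rceil,\quad J=\Big\lfloor\frac{n-1}{Mb}\Big\rfloor,\quad \eta=\sqrt{\frac{\ln N}{M}},$$

$$p'=p+\sqrt{\frac{p(1-p)}{500\,bm}},\qquad g=bm\,\big(h(p')-h(p)\big),\qquad r=\Big\lceil\frac{J\eta M}{64}\Big\rceil .$$

We have $g=\Theta(\sqrt{bm})$, with constants independent of $A$. Choose $A$ so that $g\ge8\log T$, and take $c_0\le1/A$. Then $b\le m\le N^{1/3}$, and substitution gives

$$G\ge N^{5/9},\qquad M\ge N^{2/9},\qquad J\ge N^{1/10},\qquad Mm=\Theta(G),\qquad rg=\Theta(G). \tag{5}$$

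In particular, $\eta\to0$ and $\eta M\to\infty$.

Call two $m$-bit strings *close* if their Hamming distance is at most $\rho m$, where $\rho=(1+2p)/4$. A uniform string is close to a fixed one with probability at most $2^{-\beta m}$, where $\beta=1-h(\rho)>0$.

The test uses independent coins, denoted by $\omega$. Each point $u\in\{0,1\}^m$ is *marked* with probability $\eta$. It also has a *mask* $E(u)$ of independent bits, each equal to 1 with probability $(p'-p)/(1-2p)$. Adding a mask to a sample of $P_p$ gives a sample of $P_{p'}$. Finally, each of $J$ stages is declared a *probe* or a *control* by a fair coin.

Given a message $\mu$ and a *schedule* $(t_1,\dots,t_J)\in\{0,\dots,T\}^J$, we perform an *exploration*. Stage $j$ runs $D(\mu)$ from the beginning, until $t_j$ queries have been answered or $D$ halts. After stage $J$, a final run of $D(\mu)$ is carried to completion. The following rules apply throughout.

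1. A point is *visited* when it is queried for the first time in the whole exploration. The reply it receives then is its *first answer*.
2. The *parent* of a newly visited point $u$ is the earliest previously visited point whose first answer is close to $u$, if there is one. A point without a parent has depth 0. Any other point has depth one more than its parent.
3. A *head* is a point whose depth is divisible by $b$. The head of $u$ is the nearest head among $u$ and its ancestors.
4. In a probe stage, a query $u$ receives the *masked* answer $F(u)\oplus E(u)$ if its head is marked and was visited in this stage. Every other query, including those of the final run, receives $F(u)$.

At most $(J+1)T\le T^2$ points are visited.

A *junction* is a point whose first answer is close to a point visited earlier. A *segment* is a sequence $u_1,\dots,u_{b+1}$, all visited in one stage, in which $u_1$ is a head and each point is the parent of the next. It is *masked* if $u_1,\dots,u_b$ received masked first answers. Its *score* is then

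$$\sum_{a=1}^b\log\frac{P_p\big(F(u_a)\oplus u_{a+1}\big)}{P_{p'}\big(F(u_a)\oplus E(u_a)\oplus u_{a+1}\big)} . \tag{6}$$

Segments are *disjoint* if their sets $\{u_1,\dots,u_b\}$ are disjoint.

The test *accepts* $\mu$ if, for some schedule, the exploration has at least $M/4$ junctions, or has $r$ disjoint masked segments each of score at least $g/2$. Acceptance depends only on $\mu$, $F$ and $\omega$.

**Lemma 7.** *Every fixed message is accepted with probability at most $2^{-\Omega(G)}$.*

**Lemma 8.** *The probability that $D$ recovers $X$ and the test rejects $C(Y)$ is $o(1)$.*

We deduce the lower bound before proving the lemmas.

**Proof of the lower bound:** Let $\mathcal L$ be the set of outputs $D^F(\mu)$ over all accepted messages $\mu$. By Lemma 7, $\mathbb E|\mathcal L|\le2^{s-\Omega(G)}$. By Lemma 8, $X\in\mathcal L$ with probability at least $1-\delta-o(1)$. The set $\mathcal L$ is a function of $(F,\omega)$, so it is independent of $X$. By (2),

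$$1-\delta-o(1)\le2^{\,s-\Omega(G)}\cdot2^{-NH+\lambda\sqrt{N\ln N}} .$$

Since $\sqrt{N\ln N}=o(G)$, it follows that $s\ge NH+\Omega(G)$. Finally, $b=\Theta(1+\log^2T/m)$. $\square$

### B. Proof of Lemma 7

Fix the message and a schedule. Every first answer, masked or not, is uniform given the past. Each visit is thus a junction with conditional probability at most $T^22^{-\beta m}$. A union bound over the positions of the junctions in the order of visits shows that at least $M/4$ junctions occur with probability at most

$$(T^42^{-\beta m})^{M/4}=2^{-\Omega(G)} .$$

Next, condition on everything the exploration has seen up to the end of some stage. If $u$ received a masked answer in this stage, only $F(u)\oplus E(u)$ has been used so far. Because $F(u)$ is uniform, this sum is independent of $E(u)$. The masks of all such points are therefore still independent, with their original law.

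For every fixed string $z$ we have $\mathbb E\,P_p(z\oplus E(u))=P_{p'}(z)$. Apply this with $z=F(u_a)\oplus E(u_a)\oplus u_{a+1}$, which is fixed by the conditioning. Each ratio in (6) then has conditional mean 1. Hence the product of $2^{\text{score}}$ over any disjoint masked segments of this stage has conditional mean 1.

A segment is determined by its last point. Fix $r$ positions in the order of visits, and consider those that fall in stage $j$. If they end disjoint masked segments, let $W_j$ be the product of $2^{\text{score}}$ over these segments. Otherwise let $W_j=0$. Which case holds is known at the end of the stage. The preceding argument remains valid if we also condition on the masks of all points visited in earlier stages, and these determine $W_1,\dots,W_{j-1}$. Therefore $\mathbb E\prod_jW_j\le1$.

By Markov's inequality, the chosen positions end $r$ disjoint masked segments of score at least $g/2$ with probability at most $2^{-rg/2}$. There are at most $T^{2r}\le2^{rg/4}$ choices of positions. The second acceptance condition thus has probability at most $2^{-rg/4}=2^{-\Omega(G)}$.

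Finally, there are $(T+1)^J\le2^{Jg}$ schedules, and $Jg=o(rg)=o(G)$. A union bound over schedules proves the lemma. $\square$

### C. Proof of Lemma 8

Let $\mu=C(Y)$, and condition on the true points being distinct.

*Step 1: choosing the schedule.* We analyze an exploration that knows $Y$ and differs from the one above in two ways.

- The parent of a true point $Y_i$ is $Y_{i-1}$ if that point was visited earlier. Otherwise it has no parent.
- A stage ends as soon as $M$ true heads have been visited and answered in it. If $D$ halts before this happens, the stage ends and is said to *stall*.

With probability $1-o(1)$, the following holds for every visited point $u$ and every true point $Y_i$:

$$\text{the first answer of }u\text{ is close to }Y_i\iff u=Y_{i-1}. \tag{7}$$

Indeed, $X_i$ and $X_i\oplus E(Y_{i-1})$ have weight at most $\rho m$ except with probability $2^{-\Omega(m)}$. For $j\ne i$, either possible answer at $Y_{j-1}$ is close to $Y_i$ with probability $O(2^{-\beta m})$, because $Y_j\oplus Y_i$ is uniform apart from the conditioning. First answers at all other points are uniform given the past. A union bound over $O(T^3)$ events proves the claim.

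When (7) holds, the two parent rules agree. The modified exploration is then the original one, run with the schedule given by its own stage lengths. It suffices to find the required junctions or segments in the modified exploration.

*Step 2: the law of one stage.* The *history* before a stage consists of $Y$, the earlier stage types, and the values of $F$, the masks and the marks at all previously visited points.

At most $b$ true points have a given head, and they are consecutive. The plaintext blocks attached to unvisited true points are independent of the history. We may therefore generate them, when needed, from $M$ independent *tapes*, one for each new true head. A tape consists of a mark, a string $x\sim P_p$ of $bm$ bits, and a masked copy $x'\sim P_{p'}$. It supplies the mark of its head. Its successive blocks supply $X_i$ and $X_i\oplus E(Y_{i-1})$ for the successive true points $Y_{i-1}$ with that head. Parts unused at the end of the stage are discarded.

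The *visible part* $\xi$ of a tape is $x'$ if the tape is marked and the stage is a probe, and $x$ otherwise. Points that are not true receive uniform first answers regardless of the marks. Given the history, the queries and answers of the stage are therefore a function of $\xi_1,\dots,\xi_M$ and of independent uniform strings. This function is the same for both stage types. The visible parts are independent, with law $P_p$ in a control and law

$$\nu=(1-\eta)P_p+\eta P_{p'}$$

in a probe.

*Step 3: few probes stall.* On strings of $bm$ bits, the chi-square divergence satisfies

$$\chi^2(P_{p'}\|P_p)=\Big(1+\frac1{500\,bm}\Big)^{bm}-1\le\frac1{400}. \tag{8}$$

The likelihood ratio of $\nu^M$ to $P_p^M$ thus has second moment at most $(1+\eta^2/400)^M\le N^{1/400}$. Let $q_j$ and $q'_j$ be the probabilities, given the history, that stage $j$ stalls as a control and as a probe, respectively. By the Cauchy-Schwarz inequality,

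$$q'_j\le\sqrt{N^{1/400}q_j}.$$

Let $I_j$ indicate that no control before stage $j$ has stalled. At most one control is the first to stall, so $\sum_j\frac12\mathbb E[I_jq_j]\le1$. Another application of Cauchy-Schwarz, together with (5), gives

$$\sum_j\mathbb E[I_jq'_j]\le\sqrt{2JN^{1/400}}=o(J). \tag{9}$$

A control that stalls is a complete run of the actual decoder. All $J$ stages together visit at most $JMb<n$ true points, so that run misses a true point. On the other hand, the probability that $D$ recovers $X$ while missing a true point is at most $n(1-p)^m=o(1)$.

Outside an event of probability $o(1)$, correct decoding therefore implies that the final run queries all true points and that no control stalls. By (9) and Markov's inequality, we may also assume that only $o(J)$ probes stall.

*Step 4: completed tapes give high scores.* Say that a tape is *completed* if its head begins a segment in the current stage. A completed marked tape in a probe gives a masked segment whose score (6) is

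$$\sigma=\log P_p(x)-\log P_{p'}(x').$$

For a freshly drawn tape, $\sigma$ is a sum of $bm$ independent terms and has mean $g$. A term is $O(p'-p)$ when its mask bit is 0, and $O(1)$ otherwise. Hence $\operatorname{Var}\sigma=O(bm(p'-p))=O(g)$, and $\Pr[\sigma<g/2]=o(1)$.

Say that a tape *wins* if it is marked and $\sigma\ge g/2$. The decoder influences which tapes are completed, so we condition on everything it can see. Put $f(z)=\Pr[x'=z,\ \sigma\ge g/2]$. In a probe,

$$\Pr[\text{win}\mid\xi=z]=\eta f(z)/\nu(z).$$

By (8), the total variation distance between $\nu$ and $P_{p'}$ is at most $1/40$. For large $m$, it follows that

$$\sum_z\big(\nu(z)-f(z)\big)^+\le\frac1{40}+\Pr[\sigma<g/2]\le\frac1{20}.$$

Thus $f(\xi)\ge\nu(\xi)/2$ with probability at least $9/10$. With probability $1-o(1)$, all but at most $M/4$ of the tapes therefore have conditional winning probability at least $\eta/2$.

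Given all visible parts and the uniform strings of Step 2, the set of completed tapes is fixed, and the tapes win independently. If at least $M/2$ tapes are completed, the expected number of completed winners is then at least $\eta M/8$. This tends to infinity, so by Chebyshev's inequality there are at least $\eta M/16$ of them with probability $1-o(1)$.

Call a probe *poor* if it completes at least $M/2$ tapes but fewer than $\eta M/16$ of them win. We have shown that each stage is a poor probe with probability $o(1)$, uniformly in its history. With probability $1-o(1)$, only $o(J)$ probes are poor.

*Step 5: few junctions force many completions.* Assume correct decoding, (7), and the conclusions of Steps 3 and 4. Assume also that at least $J/3$ stages are probes, which holds with probability $1-o(1)$. If the exploration has at least $M/4$ junctions, the test accepts. Suppose that it has fewer.

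If a true point $Y_i$ with $i\ge1$ has no parent, it was visited before $Y_{i-1}$. The point $Y_{i-1}$ is visited by the end of the final run, and by (7) it is a junction. Hence at most $1+M/4\le M/2$ true points have no parent. At every moment, the visited true points therefore form at most $M/2$ paths under the parent relation.

A stage that does not stall visits $M$ true heads. Each of them begins a segment unless, at the end of the stage, it is the last head on its path. So the stage completes at least $M/2$ tapes.

At least $J/4$ probes neither stall nor are poor, and each has at least $\eta M/16$ completed winning tapes. Distinct tapes give disjoint segments. The exploration thus contains at least $r$ disjoint masked segments of score at least $g/2$, and the test accepts. $\square$
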